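\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,hyperref}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\tr}[1]{[\![#1]\!]_k}
\newcommand{\HODLR}{\operatorname{HODLR}}
\newcommand{\Gaussian}{\operatorname{Gaussian}}
\newcommand{\blockdiag}{\operatorname{blockdiag}}
\newcommand{\orth}{\operatorname{orth}}

\title{A short proof of near-optimal hierarchical matrix approximation\\
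from matrix-vector products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Duman Keles, Halikias, Musco, Musco, and Persson proved that
$O(kL/\beta^3)$ non-adaptive matrix-vector products suffice to approximate any
$n\times n$ matrix by a rank-$k$ hierarchical off-diagonal low-rank (HODLR)
matrix with Frobenius error within a factor $(1+\beta)^L$ of optimal, where
$L=\lceil\log_2(n/k)\rceil$. Their proof develops a perturbation theory for
low-rank approximation from noisy products and a new ``perforated'' sketching
distribution. We give a short, self-contained proof that needs neither. Each
step of the peeling algorithm is an approximation problem with \emph{exact}
products, in which the approximant is block-diagonal with low-rank blocks. We
analyze this step by applying the classical identity for Gaussian sketched
regression twice, and we chain the steps with a hybrid argument. One further
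lemma lowers the query bound to $O(kL/\beta^2)$.
\end{abstract}

\section{Introduction}

Matrices that describe interactions on many scales are rarely of low rank, but
their off-diagonal blocks often nearly are. The HODLR format exploits this to
store and apply such a matrix in nearly linear space and time.

\begin{definition}
An $n\times n$ matrix is $\HODLR(k)$ if $n\le k$, or if, when it is split into
four blocks of size $n/2$, the two off-diagonal blocks have rank at most $k$
and the two diagonal blocks are $\HODLR(k)$.
\end{definition}

Throughout, $n>k$ and $L=\lceil\log_2(n/k)\rceil$, and $2^L$ divides $n$, as the
definition requires. All matrix norms and inner products are Frobenius.

In many applications a matrix $A$ is available only through the \emph{matvec
queries} $x\mapsto Ax$ and $x\mapsto A^\T x$. If $A$ is $\HODLR(k)$, the peeling
algorithm of Lin, Lu, and Ying \cite{LLY11,Mar16} recovers it from $O(kL)$
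queries. For other matrices, the error made on large blocks contaminates the
samples of small blocks, and one must show that it does not grow too quickly.

\subsection{Formal problem setup}

\begin{problem}\label{prob}
Given matvec access to an arbitrary $A\in\R^{n\times n}$, a rank $k$, and a
factor $\Gamma\ge1$, find $\widetilde A\in\HODLR(k)$ with
\[
\|A-\widetilde A\|\le\Gamma\cdot\opt,\qquad
\opt:=\min_{H\in\HODLR(k)}\|A-H\|.
\]
\end{problem}

An algorithm is \emph{non-adaptive} if it chooses all its queries before seeing
any answer.

\subsection{Main results}

We give a new proof of the main theorem of Chen et al.\ \cite[Theorem~1.1]{CDH25}.

\begin{theorem}\label{thm:main}
Let $\beta\in(0,1]$. There is a non-adaptive algorithm
(Algorithm~\ref{alg:peel}) that makes $O(kL/\beta^3)$ matvec queries and solves
Problem~\ref{prob} for $\Gamma=(1+\beta)^L$ with probability at least $99/100$.
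Its output also satisfies $\EE\|A-\widetilde A\|\le\Gamma\cdot\opt$. Its
remaining work is $n\cdot\operatorname{poly}(\log n,k,1/\beta)$
operations.\footnote{The range of $\beta$ is that of the detailed statement in
\cite[Section~5.2]{CDH25}. We assume exact arithmetic and charge the usual cost
for dense QR and singular value decompositions.}
\end{theorem}

The only earlier proof we know is the original one. It starts from a
deterministic perturbation bound for low-rank approximation with inexact
products, and derives from it a bound for the Generalized Nystr\"om Method under
Gaussian noise. With ordinary Gaussian sketches this gives $O(kL/\beta^4)$
queries, and randomly perforated sketches are introduced to reach
$O(kL/\beta^3)$. The proof then treats the diagonal blocks separately and solves
a recurrence that couples each level to all earlier ones.

Our proof has no perturbation bound, noise model, or perforation. It treats the
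diagonal blocks like all the others, and its recurrence is
$e_i\le(1+\delta)^3e_{i-1}$. The only result about low-rank approximation that it
quotes is the Eckart--Young theorem. The same argument, with one more lemma,
gives a better bound.

\begin{theorem}\label{thm:better}
Theorem~\ref{thm:main} holds with $O(kL/\beta^2)$ queries.
\end{theorem}

For $\varepsilon\in(0,1]$, taking $\beta=\varepsilon/(2L)$ gives
$\Gamma\le1+\varepsilon$ with $O(kL^3/\varepsilon^2)$ queries, compared with
$O(kL^4/\varepsilon^3)$ in \cite{CDH25}.

The algorithm is not new. Up to its handling of the diagonal blocks, it is the
unperforated method of \cite{CDH25}. We also rely on familiar tools from the
analysis of sketching, which are credited in Section~\ref{sec:tech}. Among later
works, Amsel et al.\ \cite{ACD25} prove quasi-optimality for the smaller class
of HSS matrices. Bhatt, Alexanderian, and Chen \cite{BAC26} analyze an adaptive
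peeling method whose stopping test measures inherited and new errors together.
Their method chooses the ranks to meet a tolerance, so it addresses a different
problem.

\smallskip\noindent\textbf{Organization.}
Section~\ref{sec:peel} describes the block structure behind peeling.
Section~\ref{sec:tech} states the bound for one step, and Section~\ref{sec:alg}
gives the algorithm and its cost. Section~\ref{sec:analysis} proves
Theorem~\ref{thm:main}. Section~\ref{sec:better} is needed only for
Theorem~\ref{thm:better}.

\section{The Peeling Algorithm}\label{sec:peel}

\subsection{Low-rank approximation}

We write $\tr{X}$ for a rank-$k$ truncated SVD of $X$. By the Eckart--Young
theorem, it is a closest matrix to $X$ of rank at most $k$. The columns of
$\orth(Y)$ are an orthonormal basis for the range of $Y$, and
$\Gaussian(a,b)$ is the law of an $a\times b$ matrix with independent standard
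normal entries. A basis may be empty, in which case products through it are zero.

Given Gaussian sketches $B\Omega$ and $\Psi^\T B$ of a matrix $B$, the
Generalized Nystr\"om Method \cite{CW09,TYUC17,Nak20} sets $Q=\orth(B\Omega)$ and
returns $Q\tr{(\Psi^\T Q)^\dagger\Psi^\T B}$. Peeling runs this method on many
blocks at once, from the largest blocks to the smallest, and subtracts what it
has found before it continues.

\subsection{Layers and windows}

We sort the blocks of the format into $2L+1$ \emph{layers}. For
$\ell=0,\dots,L$, cut $\{1,\dots,n\}$ into consecutive intervals
$T^\ell_1,\dots,T^\ell_{2^\ell}$ of equal length. For $\ell\ge1$ and with $j$
ranging over $1,\dots,2^{\ell-1}$,
\[
\text{layer $2\ell-1$ has the blocks }T^\ell_{2j}\times T^\ell_{2j-1},
\qquad
\text{layer $2\ell$ has the blocks }T^\ell_{2j-1}\times T^\ell_{2j}.
\]
Layer $2L+1$ has the diagonal blocks $T^L_j\times T^L_j$, whose size is at most
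$k$. The layers partition the entries, and a matrix is $\HODLR(k)$ exactly when
every block of every layer has rank at most $k$.

If a layer has blocks $I_1\times J_1,\dots,I_d\times J_d$, its \emph{window} is
$I\times J$, where $I=\bigcup_jI_j$ and $J=\bigcup_jJ_j$. The submatrix $A[I,J]$
is a $d\times d$ block matrix, and the layer is its block diagonal.

\begin{observation}\label{obs}
The off-diagonal blocks of a window lie in earlier layers.
\end{observation}

This is clear for the last layer. For layers $2\ell-1$ and $2\ell$, an entry of
$I_j\times J_{j'}$ with $j\ne j'$ has its row in $T^{\ell-1}_j$ and its column in
$T^{\ell-1}_{j'}$. It therefore lies in one of the layers $1,\dots,2\ell-2$.

\section{Techniques}\label{sec:tech}

\subsection{A bound for block-diagonal approximation}

Let $M\in\R^{N\times N}$ be partitioned into $d\times d$ square blocks $M_{jj'}$,
with block rows $M_{j,:}$ and block columns $M_{:,j}$. Let $\cD$ be the set of
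block-diagonal matrices whose blocks have rank at most $k$. One step of peeling
is the following procedure, applied to the residual in a window.

\begin{algorithm}[H]
\caption{Block-diagonal Generalized Nystr\"om Method}\label{alg:block}
\begin{algorithmic}[1]
\Procedure{BlockGN}{$M,d,k,s,t$}
\State Draw $\Omega\sim\Gaussian(N,s)$ and $\Psi\sim\Gaussian(N,t)$ independently
\State Compute $Y=M\Omega$ and $Z=\Psi^\T M$
\For{$j=1,\dots,d$}
\State $Q_j=\orth(Y_j)$ \Comment{$Y_j=M_{j,:}\Omega$}
\State $X_j=(\Psi_j^\T Q_j)^\dagger Z_j$
  \Comment{$Z_j=\Psi^\T M_{:,j}$, and $\Psi_j$ is block row $j$ of $\Psi$}
\EndFor
\State \Return $\widetilde D=\blockdiag(Q_1\tr{X_1},\dots,Q_d\tr{X_d})$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:block}
Let $\delta\in(0,1]$, $s\ge k+1+k/\delta$, and $t\ge s+1+4s/\delta^2$. For every
$M$ and every $D\in\cD$, Algorithm~\ref{alg:block} returns $\widetilde D\in\cD$
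with
\[
\EE\|M-\widetilde D\|^2\le(1+\delta)^3\,\|M-D\|^2 .
\]
\end{theorem}

In \cite{CDH25}, $Y_j$ and $Z_j$ are viewed as noisy sketches of $M_{jj}$. We view
them as exact sketches of a whole block row and a whole block column. The
off-diagonal blocks are then part of an ordinary least-squares residual, and
$\|M-D\|^2$ already pays for them.

This also explains why perforation is unnecessary. The perturbation bound of
\cite{CDH25} separates the noise in $Y_j$ by the triangle inequality, which leaves
a cross term of relative order $\sqrt{k/s}$. Perforation serves to shrink that
term. In our proof the corresponding step is an application of Pythagoras'
theorem, and there is no cross term.

For $d=1$, Theorem~\ref{thm:block} is the known guarantee for the truncated
method (see \cite{TYUC17} and its 2016 preprint), and our three steps follow the
established pattern for that case. Finding a good approximation in the range of a
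sketch by regression goes back to \cite{Sar06,CW09}. The triangle inequality for
truncation appears in \cite{TYUC17,CDH25}. Amsel et al.\ \cite{ACD26} apply
Gaussian regression row by row to approximate a matrix with a prescribed sparsity
pattern. What we add is the choice of block rows and block columns as the
regression targets for peeling, and the reduction described next.

\subsection{Propagation of error}

Suppose the algorithm were stopped after $i$ layers and the remaining layers were
filled in optimally. We track the error of this hybrid matrix. By
Observation~\ref{obs}, its error in the next window has the form $M-D$ with
$D\in\cD$, and the next step replaces $D$ by $\widetilde D$. So
Theorem~\ref{thm:block} bounds the growth of the total error directly.

\section{The Generalized Nystr\"om Peeling Algorithm}\label{sec:alg}

\begin{algorithm}[H]
\caption{Peeling for HODLR approximation}\label{alg:peel}
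\begin{algorithmic}[1]
\Procedure{Peel}{$A,k,s,t$}
\State $\widetilde A=0$
\For{$i=1,\dots,2L+1$}
\State Let layer $i$ have $d$ blocks and window $I\times J$
\State $\widetilde D=\textsc{BlockGN}\big((A-\widetilde A)[I,J],d,k,s,t\big)$
  \Comment{fresh $\Omega$ and $\Psi$}
\State $\widetilde A[I,J]\gets\widetilde A[I,J]+\widetilde D$
  \Comment{fills in layer $i$}
\EndFor
\State \Return $\widetilde A$
\EndProcedure
\end{algorithmic}
\end{algorithm}

The output is $\HODLR(k)$. To form $(A-\widetilde A)[I,J]\,\Omega$, pad $\Omega$
with zero rows outside $J$, multiply by $A$ and by $\widetilde A$, subtract, and
keep the rows in $I$. The left sketch is formed in the same way. Every query is
thus a padded Gaussian vector that can be drawn in advance. The algorithm is
non-adaptive and makes $(2L+1)(s+t)$ queries.

We store the blocks of $\widetilde A$ in factored form, so a product of
$\widetilde A$ or $\widetilde A^\T$ with a vector costs $O(nkL)$. For $k\le s\le t$,
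the factorizations and the regression for a block of size $m$ cost $O(mst)$, which
sums to $O(nst)$ per layer. The total work outside the queries is
$O(nLt(kL+s))$.

\section{Analysis}\label{sec:analysis}

\subsection{Sketched regression}

The following identity is classical; see \cite{HMT11,TYUC17} and
\cite[Theorem~2.1]{EW26}. We include its proof.

\begin{lemma}\label{lem:reg}
Let $C$ and $U$ be fixed matrices with $N$ rows, where $U$ has $r$ orthonormal
columns. Let $G\sim\Gaussian(N,q)$ with $q\ge r+2$, and put
$E=(G^\T U)^\dagger G^\T C-U^\T C$. Then
\[
\EE[EE^\T]=\frac{\|C-UU^\T C\|^2}{q-r-1}\,I_r,
\qquad\text{and hence}\qquad
\EE\|E\|^2=\frac{r}{q-r-1}\,\|C-UU^\T C\|^2 .
\]
\end{lemma}

\begin{proof}
Put $R=C-UU^\T C$ and $G_1=G^\T U\sim\Gaussian(q,r)$. Almost surely
$G_1^\dagger G_1=I_r$, so $E=G_1^\dagger G^\T R$. Since $U^\T R=0$, the jointly
Gaussian matrices $G_1$ and $G^\T R$ are independent. Also
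$\EE[G^\T RR^\T G]=\|R\|^2I_q$. Therefore
$\EE[EE^\T]=\|R\|^2\,\EE[(G_1^\T G_1)^{-1}]$.

A diagonal entry of $(G_1^\T G_1)^{-1}$ is the reciprocal of the squared distance
from one column of $G_1$ to the span of the others. That squared distance is
$\chi^2_{q-r+1}$, so the entry has mean $1/(q-r-1)$. Each off-diagonal entry
changes sign when a suitable column is negated, so it has mean zero.
\end{proof}

\subsection{Analysis of Algorithm \ref{alg:block}}

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let $\cS$ be the linear space of all matrices $\blockdiag(Q_1W_1,\dots,Q_dW_d)$.
It depends only on $\Omega$.

\smallskip\noindent\textbf{Step 1: $\cS$ contains a good element of $\cD$.}
Let the columns of $V_j$ be an orthonormal basis for the row space of $D_{j,:}$.
There are at most $k$ of them, and they vanish outside block $j$. So the matrix
$D'$ with block rows
\[
D'_{j,:}=Y_j(V_j^\T\Omega)^\dagger V_j^\T
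\]
lies in $\cD\cap\cS$. We have the orthogonal decomposition
\[
(M-D')_{j,:}=M_{j,:}(I-V_jV_j^\T)-E^\T V_j^\T ,
\]
where $E$ is the matrix of Lemma~\ref{lem:reg} for
$(C,U,G)=(M_{j,:}^\T,V_j,\Omega)$. As $k/(s-k-1)\le\delta$, the lemma gives
\[
\EE\|(M-D')_{j,:}\|^2\le(1+\delta)\,\|M_{j,:}(I-V_jV_j^\T)\|^2
\le(1+\delta)\,\|(M-D)_{j,:}\|^2 .
\]
The last inequality holds because $D_{j,:}(I-V_jV_j^\T)=0$. Summing over $j$,
\begin{equation}\label{eq:range}
\EE\|M-D'\|^2\le(1+\delta)\,\|M-D\|^2 .
\end{equation}

\noindent\textbf{Step 2: the algorithm estimates the projection of $M$ onto $\cS$.}
Fix $\Omega$, and write $\EE_\Psi$ for the expectation over $\Psi$. The orthogonal
projection of $M$ onto $\cS$ and its estimate are
\[
P=\blockdiag(Q_jQ_j^\T M_{jj}),\qquad \widehat P=\blockdiag(Q_jX_j).
\]
Let $U_j$ be $Q_j$ padded with zero rows outside block $j$. It has at most $s$
columns. Lemma~\ref{lem:reg} for $(C,U,G)=(M_{:,j},U_j,\Psi)$ has
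$E=X_j-Q_j^\T M_{jj}$ and $C-UU^\T C=(M-P)_{:,j}$. Summing over $j$ and using
$D'\in\cS$,
\begin{equation}\label{eq:proj}
\EE_\Psi\|\widehat P-P\|^2\le\frac{s}{t-s-1}\,\|M-P\|^2
\le\frac{\delta^2}{4}\,\|M-D'\|^2 .
\end{equation}

\noindent\textbf{Step 3: truncation.}
By the Eckart--Young theorem in each block, $\widetilde D$ is a closest point of
$\cD\cap\cS$ to $\widehat P$. Since $M-P$ is orthogonal to $\cS$, it is also a
closest point of $\cD\cap\cS$ to $\widehat M=\widehat P+(M-P)$. Hence
\[
\|M-\widetilde D\|\le\|M-\widehat M\|+\|\widehat M-D'\|
\le\|M-D'\|+2\|\widehat P-P\| .
\]
Minkowski's inequality and \eqref{eq:proj} give
\begin{equation}\label{eq:trunc}
\EE_\Psi\|M-\widetilde D\|^2\le(1+\delta)^2\,\|M-D'\|^2 .
\end{equation}
Average over $\Omega$ and apply \eqref{eq:range}.
\end{proof}

\subsection{Analysis of Algorithm \ref{alg:peel}}

\begin{theorem}\label{thm:full}
With $\delta,s,t$ as in Theorem~\ref{thm:block}, Algorithm~\ref{alg:peel} satisfies
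\[
\EE\|A-\widetilde A\|^2\le(1+\delta)^{3(2L+1)}\,\opt^2 .
\]
\end{theorem}

\begin{proof}
Let $H_0$ be an optimal $\HODLR(k)$ approximation of $A$. Let $H_i$ agree with the
output on layers $1,\dots,i$ and with $H_0$ on the rest, so that
$H_{2L+1}=\widetilde A$.

Condition on the sketches of the first $i-1$ steps. This fixes $H_{i-1}$ and the
input $M$ of step $i$. Let $D\in\cD$ consist of the blocks of $H_0$ in layer $i$.
By Observation~\ref{obs}, in the window $I\times J$ of that layer,
\[
(A-H_{i-1})[I,J]=M-D,\qquad (A-H_i)[I,J]=M-\widetilde D .
\]
Outside the window, $H_i$ and $H_{i-1}$ agree. Theorem~\ref{thm:block} therefore
gives $\EE\|A-H_i\|^2\le(1+\delta)^3\,\EE\|A-H_{i-1}\|^2$. Iterate over $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta=\beta/900$ and the smallest admissible integers $s=O(k/\beta)$ and
$t=O(k/\beta^3)$. Section~\ref{sec:alg} gives non-adaptivity, the query count, and
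the running time.

Put $x=(1+\delta)^{9L}-1$. Since $L\ge1$, Theorem~\ref{thm:full} shows that the
nonnegative variable $\|A-\widetilde A\|^2-\opt^2$ has mean at most $x\cdot\opt^2$.
By Markov's inequality, with probability at least $99/100$,
\[
\|A-\widetilde A\|^2\le(1+100x)\,\opt^2\le(1+x)^{100}\,\opt^2
\le e^{\beta L}\,\opt^2\le(1+\beta)^{2L}\,\opt^2 .
\]
The last step uses $e^{\beta/2}\le1+\beta$ for $\beta\le1$. Finally,
$\EE\|A-\widetilde A\|\le\sqrt{1+x}\cdot\opt\le(1+\beta)^L\,\opt$.
\end{proof}

\begin{remark}
The proof also covers the exact algorithm of \cite{CDH25}, which differs from
Algorithm~\ref{alg:peel} in two ways. First, it takes $Q_j$ to be the identity on
the last layer. We used only that $Q_j$ is independent of $\Psi$, has at most $s$
orthonormal columns, and has range containing that of $Y_j$. Second, it may
perforate its sketches. Conditionally on the perforation, this replaces some
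off-diagonal blocks by zero in the matrices $C$ of Steps 1 and 2. That leaves
$U^\T C$ unchanged and can only decrease $\|C-UU^\T C\|$.
\end{remark}

\section{An Improved Query Bound}\label{sec:better}

Step 3 charges for all of $\widehat P-P$ at first order. But
Lemma~\ref{lem:reg} shows that the error in $X_j$ is spread evenly over its rows,
of which there may be $s$, while the truncation keeps only $k$ directions. The next
lemma exploits this. It is in the spirit of the bounds of Achlioptas and McSherry
\cite{AM07} for truncating a randomly perturbed matrix.

\begin{lemma}\label{lem:iso}
Let $B\in\R^{r\times m}$ be fixed, and let $E\in\R^{r\times m}$ be random with
$\EE[EE^\T]=\sigma^2I_r$. For every $\eta\in(0,1)$,
\[
(1-\eta)\,\EE\|B-\tr{B+E}\|^2\le(1+\eta)\,\|B-\tr{B}\|^2+2(k/\eta+r)\,\sigma^2 .
\]
\end{lemma}

\begin{proof}
Write $\tr{B}=\Pi B$ and $\tr{B+E}=(B+E)\Pi'$, where $\Pi$ and $\Pi'$ are
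orthogonal projectors of rank at most $k$ and $\Pi$ is deterministic. Put
$T=B-\tr{B}$ and $F=\tr{B+E}-B$. The Eckart--Young theorem for $B+E$ gives
$\|E-F\|\le\|E+T\|$, that is,
\[
\|F\|^2\le\|T\|^2+2\langle E,F+T\rangle .
\]
Splitting $F+T=\tr{B+E}-\tr{B}$ by $\Pi$ and $I-\Pi$ gives
$F+T=\Pi F+T\Pi'+(I-\Pi)E\Pi'$. Since $\|\Pi'\|\le\sqrt k$, Cauchy--Schwarz yields
\[
\|F\|^2\le\|T\|^2+2\|\Pi E\|\,\|F\|+2\sqrt k\,\|T^\T E\|+2\|E\|^2 .
\]
For any fixed $W$ we have $\EE\|WE\|^2=\sigma^2\|W\|^2$. Using also
$2ab\le\eta a^2+b^2/\eta$, the expectations of the last three terms are at most
\[
\eta\,\EE\|F\|^2+k\sigma^2/\eta,\qquad
\eta\|T\|^2+k\sigma^2/\eta,\qquad
2r\sigma^2 ,
\]
respectively. As $\|F\|\le2\|B\|+\|E\|$, the quantity $\EE\|F\|^2$ is finite, and
we may rearrange.
\end{proof}

\begin{theorem}\label{thm:block2}
Theorem~\ref{thm:block} remains true with the condition on $t$ replaced by
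$t\ge s+1+6s/\delta$.
\end{theorem}

\begin{proof}
Step 1 is unchanged, so it suffices to prove \eqref{eq:trunc}. Fix $\Omega$ and put
$B_j=Q_j^\T M_{jj}$ and $\eta=\delta/2$. By Lemma~\ref{lem:reg}, applied as in
Step 2, the matrix $X_j-B_j$ satisfies the hypothesis of Lemma~\ref{lem:iso} with
$r\le s$ and $\sigma^2\le\|(M-P)_{:,j}\|^2/(t-s-1)$. Moreover,
\[
\|P-\widetilde D\|^2=\sum_j\|B_j-\tr{X_j}\|^2,\qquad
\sum_j\|B_j-\tr{B_j}\|^2\le\|P-D'\|^2 ,
\]
the latter because $D'\in\cD\cap\cS$. Since
$2(k/\eta+s)\le6s\le2\eta(t-s-1)$, summing Lemma~\ref{lem:iso} over $j$ gives
\[
(1-\eta)\,\EE_\Psi\|P-\widetilde D\|^2\le(1+\eta)\,\|P-D'\|^2+2\eta\,\|M-P\|^2 .
\]
Add $(1-\eta)\|M-P\|^2$ to both sides. As $M-P$ is orthogonal to $\cS$, this becomes
\[
(1-\eta)\,\EE_\Psi\|M-\widetilde D\|^2\le(1+\eta)\,\|M-D'\|^2 .
\]
Finally $(1+\eta)/(1-\eta)\le(1+\delta)^2$ for $\delta\le1$, which proves
\eqref{eq:trunc}.
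\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:better}]
Use Theorem~\ref{thm:block2} in place of Theorem~\ref{thm:block} in the proofs of
Theorems~\ref{thm:full} and~\ref{thm:main}. Now $t=O(k/\beta^2)$.
\end{proof}

The case $d=1$ of Theorem~\ref{thm:block2} shows that the truncated Generalized
Nystr\"om Method is $(1+\beta)$-optimal in expectation with sketch sizes
$O(k/\beta)$ and $O(k/\beta^2)$. (A rectangular matrix can be padded with zeros.)
This was conjectured in \cite[Section~3.2]{CDH25}.

\section{Outlook}

The error analysis uses only two properties of the HODLR format: it constrains the
rank of each block separately, and its layers can be ordered so that
Observation~\ref{obs} holds. We close with two questions.
\begin{itemize}
\item For $\Gamma=1+\varepsilon$, Theorem~\ref{thm:better} uses
$O(kL^3/\varepsilon^2)$ queries, while the lower bound of \cite{CDH25} is
$\Omega(kL+k/\varepsilon)$. What is the true complexity?
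\item Formats with nested bases, such as HSS \cite{ACD25}, couple their layers, so
our hybrid matrices need not belong to the class. Is there a substitute for them
in that setting?
\end{itemize}

\end{document}
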